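# Exact Entropy and Order Parameter in Different Phases of Quantum Control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies of quantum state preparation have found overconstrained, glassy and controllable phases in the landscape of bang-bang protocols. In this work we compute the entropy and the order parameter of these phases in the limit of many bangs. For any finite-dimensional system, under a regularity condition, the number of nearly optimal local minima grows exponentially, at a rate equal to the largest mixing entropy of an optimal continuous protocol. For a single qubit, the Edwards-Anderson order parameter is exactly $1-T_c/T$ between the two critical durations, and it has a cube-root singularity at the quantum speed limit. For the non-integrable Ising chain we prove that a control phase transition exists at every finite size, and we locate it for strong driving. At generic coupling, the exponentially many minima of the strongly driven chain turn out to be an effect of single flips: only subexponentially many survive pair flips.

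## I. Introduction

How hard it is to prepare a quantum state depends on how much time is available. Bukov et al. [1] studied this question for bang-bang protocols, in which a control field switches between two extreme values. By sampling local minima of the infidelity, they found three phases as a function of the duration $T$. The minimum is unique below a time $T_c$. Beyond $T_c$ there are many correlated minima, and beyond the quantum speed limit $T_{\rm QSL}$ the target can be reached exactly. Later simulations reported symmetry breaking [2], topological transitions [3], and exponentially many minima in an interacting chain, in a pattern resembling replica symmetry breaking [4].

The analytical understanding is less complete. The time-optimal protocols of one qubit are known [5,6]. Lin et al. [7] observed that the glassy phase reflects the many ways in which bangs can approximate a singular arc, on which the optimal field takes intermediate values. The closest earlier work is by Beato, Patil and Bukov [8]. They developed expansions of the landscape, tied its transitions to instabilities of the optimal protocol, and estimated the critical scaling at $T_{\rm QSL}$ in a Gaussian approximation. To our knowledge, neither the number of minima nor the order parameter has been computed exactly, even for one qubit, and no many-body transition has been proved to exist.

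In this paper we obtain such results. Rounding a continuous protocol to bangs is a standard procedure [9,10], but rounded protocols need not be local minima. Our main step is to construct exponentially many roundings that are exact local minima, and enough of them to saturate an entropic upper bound.

We work in the continuum limit of Ref. [1], where the number of bangs grows at fixed duration and system size. We give equal weight to all nearly optimal minima, whereas Ref. [1] weights minima by how often Stochastic Descent finds them. Our order parameter is therefore a property of the landscape alone.

## II. Counting Locally Optimal Protocols

Consider a finite-dimensional system with Hamiltonian
$$H(t)=H_0-m(t)V,\qquad |m(t)|\le1 .$$
We call any measurable $m$ a *profile*. Its fidelity is $F[m]=|a|^2$, with $a=\langle\psi_*|\psi(T)\rangle$ and $\psi(0)=\psi_i$. A profile is *optimal* if it attains the largest value $F_{\rm opt}$. A bang-bang protocol $\sigma\in\{\pm1\}^N$ is constant on $N$ cells of length $\delta=T/N$.

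Let $\mathcal M_k$ be the set of protocols with $F[\sigma]\ge F_{\rm opt}-N^{-1/2}$ that cannot be improved by flipping at most $k$ bangs. We study
$$\Sigma_k=\limsup_{N\to\infty}\frac{\log|\mathcal M_k|}{N},\qquad q=1-\frac1N\sum_{j=1}^N\overline{\sigma_j}^{\,2},\tag{1}$$
where the bar is the uniform average over $\mathcal M_1$. The mixing entropy of a profile is
$$S[m]=\frac1T\int_0^T s(m)\,dt,\qquad s(m)=-\sum_\pm\frac{1\pm m}2\log\frac{1\pm m}2 .$$
We write $S_{\rm opt}$ for its maximum over optimal profiles.

To describe the landscape near a profile, let $\lambda(t)$ be the target evolved backwards to time $t$. Set $\Lambda_t(A)=2\,{\rm Re}\,(ia^*\langle\lambda|A|\psi\rangle)$. A kick $e^{i\theta V}$ at time $t$ changes $F$ by $\theta\phi-\theta^2Q/2+O(\theta^3)$, where
$$\phi=\Lambda_t(V),\qquad Q=2\,{\rm Re}\,(a^*\langle\lambda|V^2|\psi\rangle)-2|\langle\lambda|V|\psi\rangle|^2 .$$
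With $K=i[H_0,V]$, the Schrödinger equation gives
$$\dot\phi=\Lambda_t(K),\qquad \ddot\phi=\alpha+\kappa m,\tag{2}$$
where $\alpha=\Lambda_t(i[H_0,K])$ and $\kappa=-\Lambda_t(i[V,K])$. Optimal profiles obey Pontryagin's condition $m\phi=|\phi|$ [11].

We call an optimal profile *regular* if it meets two conditions:

1. It consists of finitely many arcs. Each is either a *bang arc*, with $m\equiv1$ or $m\equiv-1$, or a *singular arc*, on which $m$ is Lipschitz and $\sup|m|<1$.
2. $Q+|\dot\phi|/2>0$ wherever $\phi=0$.

On singular arcs $\phi=0$, and the second condition is the strict form of a classical necessary condition for optimality [12].

The time grid also has to fit the profile. Define $t_\pm(t)=\frac12\int_0^t(1\pm m)$. Consider the constant values of $t_-$ on the positive bang arcs and of $t_+$ on the negative ones, together with $t_+(T)$. A sequence of $N$ is *commensurate* if these finitely many numbers lie within $o(\delta)$ of multiples of $\delta$. Such sequences exist by Dirichlet's approximation theorem.

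**Theorem 1.**

(a) For every system, $\Sigma_1\le S_{\rm opt}$. If the optimal profile is unique and takes only the values $\pm1$, then $q\to0$.

(b) If $m$ is a regular optimal profile, then $|\mathcal M_1|\ge e^{NS[m]-o(N)}$ along commensurate $N$. In particular, $\Sigma_1=S_{\rm opt}$ whenever a regular profile attains $S_{\rm opt}$.

(c) If this regular profile is the only optimal profile attaining $S_{\rm opt}$, then along commensurate $N$
$$q\to1-\frac1T\int_0^Tm^2\,dt .\tag{3}$$
The overlap $N^{-1}\sum_j\sigma_j\sigma'_j$ of two independent minima converges in probability to $T^{-1}\int m^2dt$.

(d) Suppose that every optimal profile is regular, and that on each singular arc $\kappa>0$ and $m$ is not constant. Then $\Sigma_2=0$.

Part (c) excludes replica symmetry breaking under its hypothesis, although the number of minima may be exponential. We prove (b) and (d) in Sec. V, and (a) and (c) in Sec. S1.

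## III. Phases of Quantum Control

### A. Single Qubit Manipulation

As in Ref. [1], take $H=-S^z-hS^x$ with $h=4m$. The initial and target states are the ground states at $h=-2$ and $h=2$. The critical durations, known from Refs. [1,6], are
$$T_c=\frac2{\sqrt{17}}\arccos\frac7{24}\approx0.618,\qquad T_{\rm QSL}=T_c+2\arcsin\frac7{4\sqrt5}\approx2.416 .$$
Define $\mu(u)=\sqrt{1-e^{-u^2}}$ and the constants
$$I=\int_0^\infty(1-\mu)\,du\approx0.63,\qquad b=\int_0^\infty u^2\Big(\frac1\mu-1\Big)du\approx0.38 .$$

**Theorem 2.** Let $N\to\infty$ through even values. Then $\Sigma_1=q=0$ for $T\le T_c$, and
$$\Sigma_1=\Big(1-\frac{T_c}T\Big)\log2,\qquad q=1-\frac{T_c}T\qquad(T_c\le T\le T_{\rm QSL}).\tag{4}$$
For $T=T_{\rm QSL}+\Delta$ with $\Delta\downarrow0$, put $\xi=(\Delta/16b)^{1/3}$. Then
$$\Sigma_1(T)-\Sigma_1(T_{\rm QSL})=\frac{3b\,\xi}{T_{\rm QSL}}+o(\xi),\qquad q(T)-q(T_{\rm QSL})=\frac{2I\,\xi}{T_{\rm QSL}}+o(\xi).\tag{5}$$

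The order parameter thus has critical exponent $1$ at $T_c$. At the speed limit it has exponent $1/3$, with $q\approx0.744+0.29\,\Delta^{1/3}$. Equation (4) is proved in Sec. S2, and Eq. (5) in Secs. IV and S3.

### B. Many Coupled Qubits

We turn to a closed chain of $L\ge3$ qubits with $J>0$:
$$H=H_0-hX,\qquad H_0=-\sum_j\big(JS^z_jS^z_{j+1}+S^z_j\big),\qquad X=\sum_jS^x_j .$$
Here $h=h_{\max}m$, and the two states are again the ground states at $h=\mp2$. Reference [1] uses $J=1$ and $h_{\max}=4$.

Write $\langle A\rangle=\langle\psi_*|A|\psi_i\rangle/\langle\psi_*|\psi_i\rangle$ and $A(\theta)=e^{-i\theta X}Ae^{i\theta X}$. The strongly driven chain is governed by the function
$$W(\theta)={\rm Im}\langle H_0(\theta)\rangle=W_1\sin\theta+W_2\sin2\theta .$$
Let $\theta_*$ be the first positive zero of $W'$.

**Theorem 3.** Fix $L\ge3$.

(a) For all $J,h_{\max}>0$ and all sufficiently small $T$, we have $\Sigma_1=0$ and $q\to0$.

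(b) For $J=1$ and $h_{\max}=4$ there is a finite $T_L$ such that, for all $T>T_L$, we have $F_{\rm opt}=1$ and $\Sigma_1\ge(1-T_L/T)\log2$.

(c) For every $J>0$ there is $\tau_1>2\theta_*$ with the following property. Fix $\tau<\tau_1$, set $T=\tau/h_{\max}$, and take $h_{\max}$ sufficiently large. If $\tau<2\theta_*$, then $\Sigma_1=0$ and $q\to0$. If $\tau>2\theta_*$, then $\Sigma_1=S_{\rm opt}>0$ and
$$\Sigma_1=\Big(1-\frac{2\theta_*}\tau\Big)\log2+o(1),\qquad q=1-\frac{2\theta_*}\tau+o(1).$$
Here $N\to\infty$ first, along a sequence commensurate with an optimal profile attaining $S_{\rm opt}$, and $o(1)$ refers to $h_{\max}\to\infty$.

(d) In the setting of (c), $\Sigma_2=0$ for all $J$ outside a discrete set.

By (a) and (b), the entropy $\Sigma_1(T)$ of the chain of Ref. [1] vanishes on an interval and is positive later. It is therefore non-analytic at every size. Part (c) places the transition at $T_c\simeq2\theta_*/h_{\max}$ without any expansion in $J$. The proofs are in Sec. S4.

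## IV. Variational Theory at the Quantum Speed Limit

The Bloch vector $\mathbf n=(x,y,z)$ of the qubit obeys
$$\dot x=y,\qquad \dot y=hz-x,\qquad \dot z=-hy .\tag{6}$$
It has to travel from $(-x_0,0,z_0)$ to $(x_0,0,z_0)$, where $x_0=2/\sqrt5$ and $z_0=1/\sqrt5$.

Slightly above $T_{\rm QSL}$, every optimal profile of maximal entropy has $y>0$ for $0<t<T$ (Sec. S2). Its trajectory is then a graph $z(x)$ with
$$z(\pm x_0)=z_0,\qquad m=-z'/4,\qquad dt=w\,dx,\qquad w=(1-x^2-z^2)^{-1/2}.$$
Conversely, any such graph of finite duration with $|z'|\le4$ defines a profile of unit fidelity. Writing $c(m)=\log2-s(m)$, we must solve
$$\text{minimize }\int c(m)\,w\,dx\quad\text{subject to}\quad\int w\,dx=T .\tag{7}$$

*Uniqueness.* We have $c\ge m^2/2$ and $c'^2={\rm artanh}^2m\le m^2c''$, so $cc''\ge c'^2/2$. Also $w\,w_{zz}\ge3w_z^2$. The Hessian of $c(m)w$ in $(m,z)$ is therefore positive semidefinite.

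If there were two minimizers, their midpoint would have no larger cost and, by strict convexity of $w$, a shorter duration. Mix it with the graph $z\equiv z_0$, which has zero cost and duration $\pi>T$. This restores the duration $T$ at a strictly smaller cost, a contradiction.

*Boundary layer.* At $T_{\rm QSL}$ the solution is $z_*=4(|x|-x_1)_+$, with $x_1=7/(4\sqrt5)$. The excess time is spent in rounding off its two corners. Near the left corner, set
$$y_1=\sqrt{1-x_1^2},\qquad v=\frac{x+x_1}{y_1},\qquad \zeta=\frac z{4y_1}.$$
Then $d\zeta/dv=-m$, and the unrounded corner is $\zeta_*=(-v)_+$.

To leading order, each corner costs a time $8\int(\zeta^2-\zeta_*^2)\,dv$. Rounding over a width $\xi$ thus costs a time of order $\xi^3$ and gains an entropy of order $\xi$. This is the origin of the exponent $1/3$. Section S3 makes the argument rigorous, using the layer $m=\mu(\zeta/\xi)$.

## V. Glassy Behaviour

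To compare a protocol $\sigma$ with a profile $m$, let
$$\Theta(t)=\int_0^t(\sigma-m),\qquad \Xi(t)=\int_0^t\Theta .$$
Following Goh [13], write the propagator as $U_\sigma=e^{i\Theta V}\tilde U$. Then $\tilde U$ is generated by $H_0-mV+\Theta K+O(\Theta^2)$. Duhamel's formula and one integration by parts give, uniformly in $t$,
$$U_\sigma(t)=e^{i\Theta(t)V}\Big[U_m(t)+O\Big(\sup|\Xi|+\int_0^T\Theta^2dt\Big)\Big].\tag{8}$$

### A. Single Flips

We prove Theorem 1(b). The Dyson series on one cell shows that flipping bang $j$ lowers the fidelity by
$$2\sigma_j\int_{{\rm cell}\ j}\phi_\sigma\,dt+2\delta^2Q_\sigma+O(\delta^3).\tag{9}$$
On a singular arc, the second term stabilizes both signs of $\sigma_j$ provided that $\phi_\sigma=o(\delta)$. We achieve this precision by controlling both $\Theta$ and $\Xi$, in the spirit of second-order sigma-delta modulation [14].

*Construction.* Divide each maximal run of cells that meet singular arcs into blocks. The block lengths $\ell$ lie between $N^{1/3}$ and $2N^{1/3}+2$. In every other cell, let $\sigma$ take the value that $m$ has on most of the cell.

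In each block, fix the number $k$ of positive bangs so that $|\Theta|\le\delta$ at the end of the block. Since $\sup|m|<1$ on singular arcs, $k/\ell$ stays away from $0$ and $1$. Commensurability gives $\Theta=o(\delta)$ modulo $2\delta$ at the end of each run. It also places every direct switch between bang arcs within $o(\delta)$ of a grid point. Hence $\Theta=o(\delta)$ outside the blocks and at $t=T$, while $\Theta=O(\ell\delta)$ inside them.

Define the dipole moment of a block by $D=\sum_{i=1}^\ell\big(\frac{\ell+1}2-i\big)\sigma_i$. If the block lies within one arc, Lipschitz continuity of $m$ yields
$$\Big|\int_{\rm block}\Theta\,dt-\delta^2D\Big|\le\ell\delta^2+O(\ell^3\delta^3)=(\ell+O(1))\,\delta^2 .$$
Consider the words $(+,+,u,-,-)$ in which the inner word $u$ has nonnegative dipole moment. They have $D\ge2\ell-4$, so they increase $\Xi$, and their reversals decrease it. By reversal symmetry, each family has at least $\frac12\binom{\ell-4}{k-2}$ members.

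In every block we allow any word of the family that drives $\Xi$ towards zero. Each block changes $\Xi$ by $O(\ell^2\delta^2)$, and only boundedly many blocks contain a junction of arcs. Therefore $\sup|\Xi|=o(\delta)$ and $\int\Theta^2dt=o(\delta)$.

The ratio $2k/\ell-1$ is the block average of $m$ up to $O(1/\ell)$. Stirling's formula and concavity of $s$ then show that we have built at least $e^{NS[m]-o(N)}$ protocols.

*Stability.* By Eq. (8) and $\Theta(T)=o(\delta)$, the states $\psi$ and $\lambda$ of $\sigma$ equal those of $m$ up to the common rotation $e^{i\Theta(t)V}$ and an error $o(\delta)$. That rotation leaves $\phi$ and $Q$ unchanged. Thus, uniformly over our family,
$$F[\sigma]=F_{\rm opt}-o(\delta),\qquad \phi_\sigma=\phi+o(\delta),\qquad Q_\sigma=Q+o(1).$$

Suppose that Eq. (9) were nonpositive for a sequence of cells accumulating at $t_0$ as $N\to\infty$. There are three cases.

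- If $\phi(t_0)\ne0$, the first term is positive and of order $\delta$, so it dominates.
- If $\phi(t_0)=\dot\phi(t_0)=0$, the first term is at least $-o(\delta^2)$, while $Q(t_0)>0$.
- If $\phi(t_0)=0$ and $\dot\phi(t_0)\ne0$, then $t_0$ is a direct switch or an endpoint, so it lies within $o(\delta)$ of the grid. Equation (9) is then at least $2\delta^2\big(|\dot\phi(t_0)|/2+Q(t_0)-o(1)\big)>0$.

Each case is a contradiction, so all our protocols belong to $\mathcal M_1$ for large $N$. ∎

### B. Pair Flips

We prove Theorem 1(d). Consider a domain wall $(\sigma_j,-\sigma_j)$ at time $t$, and exchange its two bangs. In the frame rotating with $V$, the two orderings have rotation angles $\pm(\delta-|t'-t|)$. The difference of their propagators is therefore
$$e^{-iH_0\delta}\big[2i\sigma_j\delta^2K+O(\delta^4)\big]e^{-iH_0\delta}.$$
The two outer factors bring the states to $e^{-i\sigma_j\delta V}\psi(t)$ and $e^{-i\sigma_j\delta V}\lambda(t)$, up to $O(\delta^2)$. The fidelity thus changes by
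$$2\delta^2\big[\sigma_j\dot\phi_\sigma(t)-\delta\kappa_\sigma(t)\big]+O(\delta^4).\tag{10}$$

Fix an optimal profile $m$ and an integer $\ell$. On its singular arcs $m=-\alpha/\kappa$, so the states solve an analytic differential equation. The filling $\nu=(1+m)/2$ is therefore analytic there, and by hypothesis it is not constant. Discard the times within $\eta$ of a junction, and the singular times at which $\nu$ is within $\eta$ of a fraction with denominator at most $\ell$. Their measure vanishes as $\eta\to0$.

Take a retained window of $\ell$ cells in a singular arc, and freeze $\kappa$ and $\nu$ at their values for $m$ there. Let $\sigma\in\mathcal M_2$ be close to $m$, meaning that $\sup|\Theta|$ is small. Put $r_j=\dot\phi_\sigma(j\delta)/(\kappa\delta)$. Equations (2) and (10) give
$$r_j-r_{j-1}=\sigma_j-(2\nu-1)+o(1),\qquad \sigma_jr_j\le1+o(1)\ \text{ at each wall}.$$
The errors vanish as $\sigma\to m$ and $N\to\infty$.

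So $r$ rises on positive bangs and falls on negative ones. Its peaks are at most $1+o(1)$, and its valleys are at least $-1-o(1)$. If the window has at least two walls, then $|r_j|\le1+o(1)$ between the first and the last.

In that range, the number of positive bangs among the first $l$ cells is within $\frac12+o(1)$ of $l\nu$ plus a constant. The points $l\nu$ modulo $1$ are $\eta$-separated, so at most one rounding is ambiguous. The counts therefore equal $\lfloor l\nu+\vartheta\rfloor$ for some $\vartheta$. These are the maximally uniform patterns familiar from one-dimensional Wigner lattices [15], and there are at most $\ell+1$ of them. Including the positions of the outer walls, and the words with fewer than two walls, each window admits $O(\ell^3)$ words.

Near $m$, the bang arcs and the discarded times contribute arbitrarily little entropy. By compactness (Sec. S1), finitely many such neighbourhoods contain $\mathcal M_2$ for large $N$. Hence $\Sigma_2=O(\ell^{-1}\log\ell)$ for every $\ell$. ∎

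## VI. Outlook & Discussion

We have shown that the entropy of a regular bang-bang landscape is the mixing entropy of its singular arcs. This gives the qubit order parameter exactly up to the speed limit, together with its critical behaviour beyond it, and it establishes a transition in the interacting chain. The exponential number of minima does not by itself signal a spin glass. In the qubit the overlap takes a single value, and in the strongly driven chain pair flips generically remove the entire entropy.

The last result is in line with the observation that two-flip descent finds a unique minimum just above $T_c$ [4]. Reference [4] also reports exponentially many two-flip minima at $T\gtrsim2.3$. If these remain exponentially many and nearly optimal as $N\to\infty$, a hypothesis of Theorem 1(d) must fail there.

Several questions remain open. We have not verified those hypotheses for the chain at $h_{\max}=4$ and intermediate $T$, nor shown that $J=1$ avoids the exceptional set of Theorem 3(d). Our estimates are not uniform in $L$. Finally, Stochastic Descent need not sample minima uniformly, so its critical exponents could differ from ours.

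## Supplemental Material

### S1. Entropy Bound and Order Parameter

Equip profiles with the distance $\sup_t|\int_0^t(m-m')|$. The space is then compact. Equation (8) holds for any two profiles, so $F$, $\psi$ and $\lambda$ are Lipschitz in this distance. Choosing bangs with $|\Theta|\le2\delta$ gives $F\ge F_{\rm opt}-O(\delta)$, so every $\mathcal M_k$ is nonempty for large $N$. Its elements approach the set of optimal profiles.

Let $m_n$ be the average of $m$ over $n$ equal intervals. Then $S[m]=\inf_nS[m_n]$, so $S$ is upper semicontinuous and $S_{\rm opt}$ is attained.

We use the standard method of types [16]. The interval magnetizations of $\sigma$ take polynomially many values, and each value is shared by at most $e^{NS[\sigma_n]+o(N)}$ protocols. Hence a small neighbourhood of $m$ contains at most $e^{N(S[m]+\eta)}$ protocols, for any prescribed $\eta>0$ and large $N$. Covering the optimal set by finitely many such neighbourhoods gives $\Sigma_1\le S_{\rm opt}$. If the only optimal profile has $|m|=1$, then $\bar\sigma\to m$ weakly, which forces $q\to0$. This proves Theorem 1(a).

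For part (c), take any subset of $\mathcal M_1$ with $e^{NS[m]-o(N)}$ elements, and let $\bar\sigma$ be its mean profile. The same covering shows that all but an exponentially small fraction of the subset is close to $m$. Thus $\bar\sigma\to m$ weakly. Subadditivity of entropy gives $S[\bar\sigma]\ge S[m]-o(1)$. Since $s''\le-1$,
$$S\Big[\frac{\bar\sigma+m}2\Big]\ge\frac{S[\bar\sigma]+S[m]}2+\frac1{8T}\int(\bar\sigma-m)^2dt .$$
Upper semicontinuity now forces $\bar\sigma\to m$ in $L^2$, which proves Eq. (3).

For a given $\sigma'$, consider the minima whose overlap with $\sigma'$ exceeds $T^{-1}\int m\sigma'dt+\eta$. They must form a vanishing fraction, since otherwise their mean would converge to $m$ in $L^2$. The same holds for deviations of the other sign. Finally, $\int m\sigma'dt\to\int m^2dt$ in probability. ∎

### S2. Optimal Profiles of the Qubit

Put $\omega=\sqrt{17}$ and $t_c=T_c/2<\pi/\omega$. Under $h=4$ the state has $z(t)=(24\cos\omega t-7)/(17\sqrt5)$, and it first meets the equator at time $t_c$, at $x=-x_1$. Under $h=-4$ it keeps $z>0$ and $x\le-x_0$. Let $x_*(t)$ be the trajectory with $h=4$ until $t_c$ and $h=0$ afterwards.

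**Lemma.** For $t\le T_{\rm QSL}/2$, every profile has $x(t)\le x_*(t)$. Equality holds only for the profile just described.

*Proof.* Consider the fastest way to reach a level $x=x_f\in(-x_0,-x_1]$. It takes a time $t_f\le t_c$. The maximum principle [11] supplies a nonzero vector $\mathbf P\perp\mathbf n$ that obeys Eq. (6). It satisfies $hP_x=4|P_x|$ and $P_x(t_f)=0$, and $\mathcal H=P_z+hP_x$ is a nonnegative constant.

Wherever $P_x\ne0$, we have $|P_x|''=4\mathcal H-\omega^2|P_x|$. At a time $t'$ before the right end of such an interval,
$$|P_x|=\frac{4\mathcal H}{\omega^2}(1-\cos\omega t')+B\sin\omega t',\qquad B\ge0 .\tag{S1}$$
This is positive for $0<t'<\pi/\omega$, so the interval extends back to $t=0$.

If instead $P_x$ vanishes on an interval, then $P_y=0$ and hence $z=0$ there. No single bang reaches the equator before $t_c$. The fastest profile is thus a single bang, necessarily $h=4$. This proves the lemma for $t\le t_c$. Afterwards we use $\dot x\le\sqrt{1-x^2}$, where equality requires $z=0$ and hence $h=0$. ∎

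*Durations up to the speed limit.* Let $\mathbf l$ be the Bloch vector of $\lambda$. The lemma and its mirror image show that, at time $T/2$,
$$F=1-\tfrac14|\mathbf n-\mathbf l|^2\le1-x_*(T/2)^2 .$$
Equality holds only for the antisymmetric extension of the profile in the lemma.

For $T\le T_c$ this profile has a single switch, and Theorem 1(a) applies. For $T_c<T\le T_{\rm QSL}$ it has $m=0$ on $[t_c,T-t_c]$. On that arc both vectors lie on the equator with positive $y$ components, so $Q=8(n_yl_y+n_zl_z)>0$.

For $T<T_{\rm QSL}$, $\phi$ has no other zeros, by Eq. (S1) with $\mathbf P=\mathbf l\times\mathbf n$ and $B=0$. At $T_{\rm QSL}$ we have $Q=8(1-x^2)>0$ everywhere. The profile is therefore regular. Even $N$ are commensurate, because the only numbers to be matched are $0$ and $T/2$. Theorem 1 gives Eq. (4).

*Durations just above the speed limit.* By the maximum principle, an entropy maximizer maximizes $\nu_0s(m)+4P_xm$ pointwise. Here $\nu_0\ge0$, the vector $\mathbf P\perp\mathbf n$ obeys Eq. (6), and we normalize $\nu_0+|\mathbf P|=1$.

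As $\Delta\to0$, the maximizers converge to the unique optimal profile at $T_{\rm QSL}$. The maximum condition, integrated over time, passes to any limit of the multipliers. That limit has $\nu_0=0$, since otherwise $|m|<1$ everywhere. It has $\mathbf P$ along the $z$ axis on the singular arc, and Eq. (S1) gives $P_x(0)>0>P_x(T_{\rm QSL})$.

For small $\Delta$, it follows that $h>0$ on a fixed initial interval and $h<0$ on a fixed final interval. By Eq. (6), $y>0$ inside both. Between them $y>0$ by uniform convergence. This justifies the graph description of Sec. IV.

We also have $\nu_0>0$ for small $\Delta>0$. Otherwise $|m|=1$ almost everywhere off the equator, and in particular for $|x|>x_1$. That range takes a time of at least $T_c$, so $TS\le(T-T_c)\log2$. This contradicts the lower bound in Sec. S3.

Hence $m=\tanh(4P_x/\nu_0)$, which is smooth. The profile is regular because $Q=8(1-x^2)>0$. It is unique by Sec. IV, so it is invariant under the symmetry $m(t)\to-m(T-t)$. Even $N$ are again commensurate, and Theorem 1(b,c) applies.

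### S3. Critical Scaling Analysis

For $|\gamma|\le1/4$, put $c_\gamma=c-\gamma m^2\ge0$ and
$$G_\gamma=T_c\,c_\gamma(1)-\int_0^Tc_\gamma(m)\,dt .$$
Then $TS=(T-T_c)\log2+G_0$ and $G_\gamma=G_0+\gamma\big(\int m^2dt-T_c\big)$. Define
$$p_\gamma(u)=\inf_{0<m\le1}\frac{c_\gamma(m)+u^2/2}m,\qquad b_\gamma=\int_0^\infty\Big[c_\gamma(1)+\frac{u^2}2-p_\gamma(u)\Big]du .$$
We use the elementary inequality
$$s(m)\le\beta(1-m)+e^{-2\beta}\qquad(\beta\in\mathbb R).\tag{S2}$$
Together with $1/m\ge2-m$, it shows that the integrand of $b_\gamma$ lies in $[0,e^{1-u^2}]$. This integrand is convex in $\gamma$.

At $\gamma=0$ the infimum is attained at $m=\mu(u)$, and $p_0=u^2/2+\log(1+\mu)$. Integration by parts and dominated convergence give
$$b_0=b,\qquad \partial_\gamma b_\gamma\big|_{\gamma=0}=-I .$$

*Lower bound.* Let $\mu_M=\max(\mu,1/M)$ for $u<M$, and $\mu_M=1$ beyond. At both corners, follow $d\zeta/dv=-\mu_M(\zeta/\xi')$ from the original graph until $\zeta=0$. For fixed $M$ and $\xi'\to0$,
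$$\Delta\sim16\,\xi'^3\int_0^Mu^2\Big(\frac1{\mu_M}-1\Big)du,\qquad G_0\sim2\xi'\int_0^M\Big[\log2-\frac{c(\mu_M)}{\mu_M}\Big]du .$$
As $M\to\infty$, the two integrals tend to $b$ and $3b/2$. Tuning $\xi'$ to the prescribed $\Delta$ shows that the maximizer has
$$G_0\ge3b\,\xi-o(\xi).\tag{S3}$$

*Upper bound.* Let $w_*$ and $m_*$ belong to $z_*$. The slope constraint gives $|z|\ge z_*$, so $w\ge w_*$. Hence
$$\Delta\ge\frac12\int w_*^3\,(z^2-z_*^2)\,dx,\qquad G_\gamma\le\int[c_\gamma(m_*)-c_\gamma(m)]\,w_*\,dx .\tag{S4}$$
We estimate the second integral on the left half, since the right half is its mirror image. Constants $C$ are independent of $\Delta$ and of a large cutoff $M$.

For $\rho=-x_1-x>0$ we have $z_*=4\rho$ and $z-z_*=4\int_{-x_0}^x(1-m)\,dx'$. Since $w_*\asymp(x+x_0)^{-1/2}$, we also have $\int_x^{-x_1}w_*^3z_*\,dx'\ge\rho^2w_*(x)/C$. Exchanging the order of integration in the first bound of Eq. (S4) gives
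$$\int_{\rho>0}\rho^2(1-m)\,w_*\,dx\le C\Delta .$$
In this range $c_\gamma(1)-c_\gamma(m)\le s(m)+(1-m)/2$. Applying Eq. (S2) with $\beta=v^2/(M\xi^2)$, we find that the region $v<-M\xi$ contributes at most $C\xi/M$.

Equation (S4) also gives $\int\zeta^2dv\le C\xi^3$ over $|x|<x_1$. We can therefore choose $M'\in[M,2M]$ with $|\zeta(M'\xi)|\le C\xi/\sqrt M$. The region between this point and $x=0$ contributes nonpositively, because $c_\gamma(m_*)=0$ there.

On the remaining range $-M\xi<v<M'\xi$, we have $w_*\,dx=(1+o(1))\,dv$. We use a calibration of the Modica-Mortola type [17]:
$$c_\gamma(m)+\frac{\zeta^2}{2\xi^2}\ge p_\gamma\Big(\frac{|\zeta|}\xi\Big)\Big|\frac{d\zeta}{dv}\Big| .$$
Since $\zeta(-M\xi)\ge M\xi$, the right side integrates to at least $\xi\int_{C/\sqrt M}^Mp_\gamma\,du$. This range thus contributes at most
$$\frac1{2\xi^2}\int(\zeta^2-\zeta_*^2)\,dv+b_\gamma\xi+\frac{C\xi}{\sqrt M}+o(\xi).$$

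By Eq. (S4), the integrals $\int(\zeta^2-\zeta_*^2)\,dv$ of the two corners sum to at most $(1+o(1))\Delta/8$. Letting $\Delta\to0$ and then $M\to\infty$, we obtain
$$G_\gamma\le(b+2b_\gamma)\,\xi+o(\xi).\tag{S5}$$

At $\gamma=0$, Eqs. (S3) and (S5) give $G_0\sim3b\xi$. Subtracting them at general $\gamma$ gives
$$\gamma\Big(\int m^2dt-T_c\Big)\le2(b_\gamma-b)\,\xi+o(\xi).$$
Letting $\gamma\to0$ from both sides, we find $\int m^2dt=T_c-2I\xi+o(\xi)$. Theorem 1 now yields Eq. (5). ∎

### S4. Coupled Qubits

In the $S^x$ basis, $H$ is real and irreducible, with nonpositive off-diagonal entries. By the Perron-Frobenius theorem its ground state is unique and strictly positive. The operator $R=\prod_j2S^z_j$ reverses $X$, so $\psi_*=R\psi_i$. Transposition and conjugation by $R$ show that $F$ is invariant under $m(t)\to-m(T-t)$.

The componentwise product $\psi_*\psi_i$, once normalized, is a positive probability distribution that is symmetric under $X\to-X$. Therefore $\langle X\rangle=0$ and $\langle X^2\rangle>0$. Moreover, $|\langle e^{i\theta X}\rangle|<1$ for $0<|\theta|<2\pi$. With $E$ the common ground-state energy, we have $H_0\psi_i=(E-2X)\psi_i$ and $H_0\psi_*=(E+2X)\psi_*$. This gives
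$$W'(0)=\langle[H_0,X]\rangle=4\langle X^2\rangle>0 .\tag{S6}$$
We write $F_0=|\langle\psi_*|\psi_i\rangle|^2$.

**Short durations.** Uniformly over all profiles and times,
$$\dot\phi=-8h_{\max}F_0\langle X^2\rangle+O(T),\qquad Q=2h_{\max}^2F_0\langle X^2\rangle+O(T).$$
For small $T$, an optimal profile thus switches at most once, from $+1$ to $-1$. As a function of the switching time, $F$ is symmetric about $T/2$ and has second derivative $2\dot\phi-4Q<0$. The optimum is therefore unique, and Theorem 1(a) proves Theorem 3(a).

**Long durations.** Let $\mathfrak g$ be the Lie algebra generated by $iH_0$ and $iX$. With $\mathcal D=i[X,\cdot\,]$, direct computation gives $(\mathcal D^3+4\mathcal D)H_0=-3\sum_jS^y_j$. Hence $\mathfrak g$ contains all global rotations, and $iX\in[\mathfrak g,\mathfrak g]$.

The group of $\mathfrak g$ is thus the product of the compact semisimple group of $[\mathfrak g,\mathfrak g]$ with $\{e^{-itH_0}\}$. The latter is periodic at $J=1$. The orbit $\mathcal O$ of $\psi_i$ in projective space is therefore a compact manifold. By the adiabatic theorem, it contains the ground state $\psi_h$ for every $|h|\le2$.

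Take a small ball around $\psi_h$ in $\mathcal O$, and let $B_h$ be its connected component containing $\psi_h$. The flow at constant field $h$ preserves $B_h$, and every point of it is recurrent. We invoke a standard theorem [11, Ch. 8]: on a connected manifold, a bracket-generating system with recurrent drift joins any two points using piecewise constant controls with values $0,\pm1$. So any two points of $B_h$ can be joined inside $B_h$, using the fields $h$ and $h\pm1$.

Chaining finitely many of these sets, we get from $\psi_{-2}$ through $\psi_0$ to $\psi_2$ in a finite time $T_L$, with $|m|\le3/4$. For small balls the state is never an eigenvector of $X$, since no $\psi_h$ is one. At unit fidelity $Q=2\,{\rm Var}(V)$, so $Q>0$ throughout.

Now wait at $\psi_0$ with $m=0$ for a time $T-T_L$. The result is a regular optimal profile with $S\ge(1-T_L/T)\log2$. Theorem 1(b) proves Theorem 3(b).

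**Strong driving.** Put $\epsilon=1/h_{\max}$ and rescale time, so that $H=\epsilon H_0-mX$ on $[0,\tau]$. In the $S^x$ basis, $H_0$ is real and changes $X$ by at most two, which gives the stated form of $W$.

The derivative $W'$ is a polynomial of degree at most two in $\cos\theta$, with simple roots. It is positive at $0$ and has zero mean on $(0,\pi)$. Thus $\theta_*<\pi$ and $W''(\theta_*)<0$. Choose $\tau_1\in(2\theta_*,2\pi)$ so that $W$ is positive and strictly decreasing on $[\theta_*,\tau_1/2]$.

With $\theta(t)=\int_0^tm$, first-order perturbation theory gives
$$\frac F{F_0}=|\langle e^{i\theta(\tau)X}\rangle|^2+2\epsilon\int_0^\tau W(\theta(t))\,dt+O\big(\epsilon|\theta(\tau)|+\epsilon^2\big).$$
Compare an optimal profile with the trapezoid $\theta_0(t)=\min(t,\tau-t,\theta_*)$. We find $\theta(\tau)=O(\sqrt\epsilon)$ and $\int W(\theta)\,dt\ge\int W(\theta_0)\,dt-o(1)$.

Among 1-Lipschitz functions vanishing at both ends, $\theta_0$ is the unique pointwise maximizer of $W$. So $\theta\to\theta_0$ uniformly over all optimal profiles. It follows that $\Lambda_t(A)\to-2F_0\,{\rm Im}\langle A(\theta_0(t))\rangle$, and hence
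$$\frac{\dot\phi}\epsilon\to-2F_0W'(\theta_0),\qquad \frac\kappa\epsilon\to-2F_0W''(\theta_0),\qquad \alpha=O(\epsilon^2),\qquad Q\to2F_0\langle X^2\rangle .$$

If $\tau<2\theta_*$, then $\dot\phi<0$ throughout, so there is a single switch near $\tau/2$. Concavity and symmetry in the switching time fix it at $\tau/2$, as before.

Now let $\tau>2\theta_*$, and fix a small $\eta$. Outside $[\theta_*-\eta,\tau-\theta_*+\eta]$ we have $\dot\phi<0$. Since $\theta\to\theta_0$, this forces $\phi>0$ on $[0,\theta_*-2\eta]$ and $\phi<0$ on its mirror image.

Between these two intervals $\kappa>|\alpha|$. By Eq. (2), $|\phi|$ is strictly convex there wherever it is nonzero, so $\phi$ cannot leave zero and return. Every optimal profile thus consists of a positive bang, a singular arc and a negative bang. The junctions tend to $\theta_*$ and $\tau-\theta_*$. On the singular arc, $m=-\alpha/\kappa=O(\epsilon)$ is Lipschitz and $\kappa>0$.

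These profiles are regular, and Theorem 1(b) gives the stated $\Sigma_1$. On the outer parts, $\bar\sigma$ tends to $\pm1$. On the middle part, the bounds $S[\bar\sigma]\ge S_{\rm opt}-o(1)$ and $s(m)\le\log2-m^2/2$ force $\bar\sigma$ to zero in $L^2$ as $\epsilon\to0$. This gives $q$ and proves Theorem 3(c).

**Pair flips.** By Theorem 1(d), it remains to exclude a constant singular field $h_s$. Let $\mathcal D_h=i[H_0-hX,\cdot\,]$. On an arc of constant field, $\Lambda_t(\mathcal D_{h_s}^kX)=0$ for all $k$. Setting $\Omega_j=1+J(S^z_{j-1}+S^z_{j+1})$, we have
$$\mathcal D_0X=\sum_j\Omega_jS^y_j,\qquad \mathcal D_0^2X=-\sum_j\Omega_j^2S^x_j,\qquad \mathcal D_0^3X=-\sum_j\Omega_j^3S^y_j .$$

Suppose that constant arcs occur along a sequence $\epsilon\to0$. The operator $\mathcal D_0^2X$ is real, symmetric and odd under $R$, so $\langle(\mathcal D_0^2X)(\theta)\rangle=0$. Since $W''(\theta_*)\ne0$, the condition $k=2$ then forces $h_s\to0$. The condition $k=3$ requires
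$$\Gamma(J):={\rm Im}\,\Big\langle\Big[\sum_j(\Omega_j^3-\Omega_j)S^y_j\Big](\theta_*)\Big\rangle=0,$$
where we have used $W'(\theta_*)=0$ to subtract the term linear in $\Omega_j$.

The ground states are nondegenerate and $\theta_*$ is a simple root, so $\Gamma$ is analytic for $J\ge0$. At $J=0$ the states are products, with $\theta_*=\pi/2$, $\langle S^z_j\rangle=\sqrt5/2$ and $\langle S^y_j\rangle=i$. Since $\Omega_j^3-\Omega_j=2J(S^z_{j-1}+S^z_{j+1})+O(J^2)$, we obtain
$$|\Gamma(J)|=2\sqrt5\,LJ+O(J^2).$$
The zeros of $\Gamma$ are therefore discrete. This proves Theorem 3(d). ∎
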